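\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Dir}{\mathscr E}
\newcommand{\be}{\overline\eta}

\begin{document}

\title[A Short Derivation of the SBE from PEPs]{A Short Derivation of the Stochastic Burgers Equation from Partial Exclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves, Hayashi and Sasada characterized the partial exclusion processes with product jump rates that are of gradient type. They proved that, under weak asymmetry, the equilibrium density fluctuations of these processes converge to the stationary energy solution of the stochastic Burgers equation. We give a short proof of both results under the same hypotheses. The mean of a local function is a rational function of the fugacity, and one division of polynomials gives an exact Taylor formula for the local function itself. The second-order Boltzmann--Gibbs principle then follows for all local functions by a telescoping sum. No spectral gap bound on growing boxes, equivalence of ensembles or multiscale analysis is used.
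\end{abstract}

\maketitle

\section{Introduction}

The slope of an interface governed by the one-dimensional Kardar--Parisi--Zhang equation formally solves the stochastic Burgers equation (SBE)
\begin{equation}\label{eq:sbe}
\partial_tu=D\Delta u+\Lambda\nabla u^2+\sqrt{2\chi D}\,\nabla\dot W ,
\end{equation}
where $D,\chi>0$, $\Lambda\in\R$ and $\dot W$ is a space-time white noise. Since $u$ is only a distribution, its square needs an interpretation. For particle systems in equilibrium a convenient one is the notion of energy solution, due to Gon\c{c}alves and Jara \cite{GJ} and refined in \cite{GuJ}. Its uniqueness was established by Gubinelli and Perkowski \cite{GP}.

The SBE describes the fluctuations of many weakly asymmetric systems, among them exclusion processes \cite{BG,GJ}, zero-range processes \cite{GJSe} and interacting diffusions \cite{DGP}. Gon\c{c}alves, Hayashi and Sasada \cite{GHS} added to this list the gradient partial exclusion processes (PEPs), in which a site holds at most $\kappa$ particles.

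The main step in \cite{GHS} is the second-order Boltzmann--Gibbs principle, which replaces a local function by the square of the centred density in a box of size $\ell$. Following \cite{GJ}, it is deduced from three ingredients: a spectral gap of order $\ell^{-2}$, uniform in the number of particles; a second-order equivalence of ensembles; and an iteration over dyadic scales. The same scheme was recently applied to the inclusion process \cite{Ga}.

Lighter arguments are known for special local functions. Gon\c{c}alves, Jara and Simon \cite{GJSi} treat products of centred occupation variables at distinct sites by a multiscale argument with no spectral gap; see \cite{GRS} for an extension to non-product measures. Jara and Moreno Flores \cite{JM} treat a quadratic function of the O'Connell--Yor model in a single step, by rearranging a telescoping sum. For $\kappa\ge2$, however, products of occupation variables at distinct sites do not span the local functions. The current of a PEP contains a function of one site which is in general nonlinear, and whose contribution to the quadratic term has to be found.

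The purpose of this paper is to find that contribution by algebra. Write $\Phi_f(\sigma)$ for the equilibrium mean of a local function $f$ at density $\sigma$. We show that if $\Phi_f(\rho)=\Phi_f'(\rho)=0$, then
\begin{equation}\label{eq:taylor}
f=\tfrac12\Phi_f''(\rho)\,(\eta_1-\rho)(\eta_2-\rho)+w\,\xi_1\xi_2\xi_3+f_0 .
\end{equation}
Here $\xi_x$ is a centred function of $\eta_x$, the local function $w$ depends only on sites $x\le0$, and $f_0$ has mean zero at every density. The term $f_0$ is controlled by linear algebra in one fixed box. The other two terms are products whose factors can be spread over boxes of size $\ell$ by the summation of \cite{JM}. This replaces all three ingredients above.

I have not found \eqref{eq:taylor}, or its use for this purpose, in the literature. Functions such as $f_0$ are classical in the non-gradient method \cite[Chapter 7]{KL}, and polynomials in the fugacity are used in \cite[Section 4]{GHS} to show that their canonical means vanish. The passage from the Boltzmann--Gibbs principle to the SBE follows \cite{GJ,GHS} and is written out in full. Apart from the uniqueness of energy solutions, which gives the theorem its meaning, we quote only general facts on Markov semigroups and weak convergence.

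\subsection*{Organization of the Paper}
Section \ref{sec:model} states the two theorems of \cite{GHS}, and Section \ref{sec:gradient} proves the first. Section \ref{sec:bg} proves \eqref{eq:taylor} and the Boltzmann--Gibbs principle. Sections \ref{sec:mart}--\ref{sec:limit} deduce the convergence to the SBE.

\subsection*{Notation}
A function of the configuration is local if it depends on finitely many sites, and $\tau_x$ is the shift by $x$. For a sequence $a=(a_x)_{x\in\Z}$ we set
\[
|a|^2=\sum_xa_x^2,\qquad \nabla^na_x=n(a_{x+1}-a_x),\qquad \Delta^na_x=n^2(a_{x+1}+a_{x-1}-2a_x).
\]
The dual $\mathcal S'(\R)$ of the Schwartz space carries the strong topology, and $D([0,T],\mathcal S'(\R))$ the Skorohod topology. Constants $C$ may depend on the fixed parameters of the model and on the given local functions. They never depend on $n$, $\ell$, the times or the test function. Constants $C_\varphi$ may also depend on the test function $\varphi$ and on $T$.

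\section{Model and Result}\label{sec:model}

Fix $\kappa\in\mathbb N$ and let $\mathscr X=\{0,\dots,\kappa\}^\Z$. Let $c,d:\{0,\dots,\kappa\}\to[0,\infty)$ vanish at $0$ and nowhere else, and put
\[
r(m,m')=c(m)\,d(\kappa-m').
\]
Multiplying $c$ and $d$ by reciprocal constants, we arrange that $c(\kappa)=d(\kappa)=:K$. Given $p_n,q_n\ge0$ with $p_n+q_n=1$, the PEP is the process $\eta(t)$ with generator
\[
L_nf=n^2\sum_{x\in\Z}\big\{p_n\,r(\eta_x,\eta_{x+1})\nabla_{x,x+1}f+q_n\,r(\eta_{x+1},\eta_x)\nabla_{x+1,x}f\big\}.
\]
Here $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$, and $\eta^{x,y}$ results from moving one particle from $x$ to $y$. This is a Feller process, the local functions form a core, and a measure is invariant exactly when $L_nf$ has mean zero for all local $f$ \cite[Theorem I.3.9 and Proposition I.2.13]{Li}.

For $\lambda>0$ let $\overline\nu_\lambda$ be the product measure with marginals
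\[
\overline\nu_\lambda(\eta_x=m)=\frac1{Z_\lambda}\,\frac{\lambda^m}{c!(m)\,d!(\kappa-m)},\qquad 0\le m\le\kappa,
\]
where $c!(m)=c(1)\cdots c(m)$, $c!(0)=1$, and likewise for $d$. Its density $\rho$ satisfies $\lambda\,d\rho/d\lambda=\mathrm{Var}(\eta_0)>0$, so $\lambda\mapsto\rho$ is a diffeomorphism from $(0,\infty)$ onto $(0,\kappa)$. Denote its inverse by $\lambda(\rho)$ and set
\[
\nu_\rho=\overline\nu_{\lambda(\rho)},\qquad \chi(\rho)=\mathrm{Var}_{\nu_\rho}(\eta_0),\qquad \Phi_f(\rho)=E_{\nu_\rho}[f].
\]
In $\Phi_c$ and $\Phi_r$ we read $c$ as $c(\eta_0)$ and $r$ as $r(\eta_0,\eta_1)$. Once $\rho$ is fixed, $E$ and $\|\cdot\|$ denote the expectation and the $L^2$ norm under $\nu_\rho$, and $\be_x=\eta_x-\rho$. We write $\mathbb E_n$ for the expectation of the process started from $\nu_\rho$.

\subsection{Main Result 1: The Gradient Condition}
The symmetric current across the bond $\{x,x+1\}$ is $W(\eta_x,\eta_{x+1})$, where
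\[
W(m,m')=\tfrac12\big(r(m,m')-r(m',m)\big).
\]
The PEP is of \emph{gradient type} if $W(m,m')=h(m)-h(m')$ for some function $h$.

\begin{theorem}[{\cite[Theorem 2.2]{GHS}}]\label{thm:gradient}
For $p_n\ne q_n$, the following are equivalent.
\begin{itemize}
\item[(a)] Every $\nu_\rho$, $0<\rho<\kappa$, is invariant.
\item[(b)] The PEP is of gradient type.
\item[(c)] $d(\kappa-m)=K-c(m)$ for $0\le m\le\kappa$.
\end{itemize}
Thus the gradient rates are exactly $r(m,m')=c(m)(c(\kappa)-c(m'))$ with $c(0)=0$, $c(\kappa)>0$ and $0<c(m)<c(\kappa)$ for $0<m<\kappa$. For these one can take $h=Kc/2$.
\end{theorem}

\subsection{Main Result 2: Convergence of the Density Field}
Let $\iota_\varepsilon=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon)}$. If each $u_t$ is a white noise, it extends by isometry to test functions in $L^2(\R)$, and we may define
\[
\A^\varepsilon_{s,t}(\varphi)=\int_s^t\!\!\int_\R u_\theta\big(\iota_\varepsilon(\cdot-y)\big)^2\varphi'(y)\,dy\,d\theta,\qquad\varphi\in\mathcal S(\R).
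\]

\begin{definition}\label{def:energy}
A continuous $\mathcal S'(\R)$-valued process $(u_t)_{t\in[0,T]}$ is a \emph{stationary energy solution} of \eqref{eq:sbe} if the following hold.
\begin{enumerate}
\item Each $u_t$ is a white noise of variance $\chi$, and there is a constant $C$ such that
\begin{equation}\label{eq:EC}
\mathbb E\big[|\A^\varepsilon_{s,t}(\varphi)-\A^\delta_{s,t}(\varphi)|^2\big]\le C\varepsilon(t-s)\|\varphi'\|_{L^2}^2
\end{equation}
for all $\varphi$, $s<t$ and $0<\delta<\varepsilon<1$. The $L^2$ limit $\A_t(\varphi)=\lim_{\varepsilon\to0}\A^\varepsilon_{0,t}(\varphi)$ then exists, and we take its continuous version \cite{GJ}.
\item For every $\varphi$, the process $u_t(\varphi)-u_0(\varphi)-D\int_0^tu_s(\varphi'')\,ds+\Lambda\A_t(\varphi)$ is a martingale with quadratic variation $2\chi D\|\varphi'\|_{L^2}^2\,t$.
\item Item (2) also holds for $\hat u_t=u_{T-t}$ and $\hat\A_t=\A_{T-t}-\A_T$.
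\end{enumerate}
\end{definition}

Any two stationary energy solutions have the same law; see \cite[Theorem 2.4]{GP}, and \cite[Section 2.3]{GJSi} for this formulation.

Define the fluctuation field, in the frame moving at speed $v_n=\alpha n^{3/2}\Phi_r'(\rho)$, by
\[
\X^n_t(\varphi)=\frac1{\sqrt n}\sum_{x\in\Z}\be_x(t)\,\varphi\Big(\frac{x-v_nt}n\Big).
\]

\begin{theorem}[{\cite[Theorem 2.12]{GHS}}]\label{thm:sbe}
Let $T>0$, $\rho\in(0,\kappa)$, $\alpha\in\R$ and $p_n-q_n=\alpha n^{-1/2}$. Suppose that the PEP is of gradient type and starts from $\nu_\rho$. Then $\X^n$ converges in law in $D([0,T],\mathcal S'(\R))$ to the stationary energy solution of
\[
\partial_tu=D(\rho)\Delta u-\Lambda(\rho)\nabla u^2+\sqrt{2\chi(\rho)D(\rho)}\,\nabla\dot W,
\]
where $D(\rho)=\frac K2\Phi_c'(\rho)>0$, $\Lambda(\rho)=\frac\alpha2\Phi_r''(\rho)$ and $\Phi_r=\Phi_c(K-\Phi_c)$.
\end{theorem}

\section{Characterization of the Gradient Condition}\label{sec:gradient}

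The marginals of $\overline\nu_\lambda$ satisfy
\begin{equation}\label{eq:onesite}
c(m+1)\,\overline\nu_\lambda(\eta_x=m+1)=\lambda\,d(\kappa-m)\,\overline\nu_\lambda(\eta_x=m),\qquad0\le m<\kappa.
\end{equation}
Applying this at two distinct sites $x,y$ gives, for local $F$, the detailed balance relation
\begin{equation}\label{eq:db}
E\big[r(\eta_x,\eta_y)F(\eta,\eta^{x,y})\big]=E\big[r(\eta_y,\eta_x)F(\eta^{y,x},\eta)\big].
\end{equation}
Let $\hat L_n$ be the generator with $p_n$ and $q_n$ interchanged. Using \eqref{eq:db} on each bond, we get for local $f,g$
\begin{equation}\label{eq:adjoint}
E[gL_nf]-E[f\hat L_ng]=-2n^2(p_n-q_n)\sum_xE\big[W(\eta_x,\eta_{x+1})fg\big].
\end{equation}
Only finitely many terms are nonzero, because $W$ is antisymmetric and so has mean zero.

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Under (b), the sum in \eqref{eq:adjoint} telescopes to zero. Taking $g=1$ gives (a).

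Assume (a) and put $h(m)=E[W(m,\eta_0)]$. In \eqref{eq:adjoint} take $g=1$ and $f=f(\eta_0,\eta_1)$. Only $x=-1,0,1$ contribute, and integrating out $\eta_{-1}$ and $\eta_2$ gives
\[
E\big[\big(-h(\eta_0)+W(\eta_0,\eta_1)+h(\eta_1)\big)f\big]=0.
\]
Since $f$ is arbitrary, (b) follows.

Under (b) we have $W(\kappa,m)+W(m,0)=W(\kappa,0)$. This reads $Kd(\kappa-m)+Kc(m)=K^2$, which is (c). Conversely, (c) gives $2W(m,m')=Kc(m)-Kc(m')$, which is (b) with $h=Kc/2$. Finally, under (c) the positivity of $d$ means that $c(m)<K$ for $m<\kappa$.
\end{proof}

From now on the PEP is of gradient type and $h=Kc/2$. The implications from (b) to (a) and (c) did not use $p_n\ne q_n$. By \eqref{eq:adjoint}, the operators $L_n$ and $\hat L_n$ are adjoint on a common core. Hence the time reversal of the stationary process is the PEP generated by $\hat L_n$.

Summing \eqref{eq:onesite} over $m$ and using (c) gives $\Phi_c=\lambda(K-\Phi_c)$, that is,
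\begin{equation}\label{eq:mobius}
\Phi_c(\sigma)=\frac{K\lambda(\sigma)}{1+\lambda(\sigma)},\qquad0<\sigma<\kappa.
\end{equation}
Since $\chi\,d/d\rho=\lambda\,d/d\lambda$, we recover as in \cite{GHS} the Einstein relation
\begin{equation}\label{eq:einstein}
2\chi(\rho)D(\rho)=\frac{K^2\lambda(\rho)}{(1+\lambda(\rho))^2}=\Phi_r(\rho)>0.
\end{equation}

\section{The Boltzmann--Gibbs Principle}\label{sec:bg}

\subsection{Preliminaries}
For a local function $g$ and an interval $I\subset\Z$, let
\[
\Dir_I(g)=\sum_{\{x,x+1\}\subset I}E\big[r(\eta_x,\eta_{x+1})(\nabla_{x,x+1}g)^2\big],\qquad\Dir=\Dir_\Z .
\]
Invariance and \eqref{eq:db} give $E[g(-L_ng)]=\frac{n^2}2\Dir(g)$.

For local $f$ and $a\in\ell^1(\Z)$ write $f[a]=\sum_xa_x\tau_xf$. Let $\|f\|_0$ and $\|f\|_{-1}$ be the smallest constants in $[0,\infty]$ such that
\[
\|f[a]\|\le\|f\|_0\,|a|,\qquad \big|E[f[a]\,g]\big|\le\|f\|_{-1}\,|a|\,\Dir(g)^{1/2}
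\]
for all $a\in\ell^1(\Z)$ and all local $g$. Both satisfy the triangle inequality. If $E[f]=0$ and $f$ depends on $k$ consecutive sites, then
\begin{equation}\label{eq:static}
\|f\|_0\le\sqrt k\,\|f\|,
\end{equation}
because the $\tau_xf$ are orthogonal when $x$ runs over one residue class modulo $k$.

The next lemma is a version of the Kipnis--Varadhan inequality \cite{KV}. We need no supremum over time, so the standard energy argument suffices.

\begin{lemma}\label{lem:kv}
Let $a\in C^1([s,t],\ell^1(\Z))$ satisfy $|a(\theta)|^2\le An$ for all $\theta$. For every local $f$,
\[
\mathbb E_n\bigg[\Big|\int_s^tf[a(\theta)](\eta(\theta))\,d\theta\Big|^2\bigg]\le A\min\Big\{(t-s)^2n\|f\|_0^2,\ \frac{4(t-s)}n\|f\|_{-1}^2\Big\}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and stationarity. For the second, set $F_\theta=f[a(\theta)]$ and $G_\theta=\int_\theta^te^{(\theta'-\theta)L_n}F_{\theta'}\,d\theta'$. By the Markov property the left side equals $2\Gamma$, where $\Gamma=\int_s^tE[F_\theta G_\theta]\,d\theta$.

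As $F$ is $C^1$ with values in $C(\mathscr X)$, the function $G_\theta$ lies in the domain of $L_n$ and solves $F=-\partial_\theta G-L_nG$ with $G_t=0$ \cite[Corollary 4.2.5]{Pa}. Therefore
\[
\Gamma=\tfrac12\|G_s\|^2+\int_s^tE[G_\theta(-L_nG_\theta)]\,d\theta .
\]
The bound $E[F_\theta g]^2\le2An^{-1}\|f\|_{-1}^2E[g(-L_ng)]$ holds for local $g$. It extends to $g=G_\theta$ because local functions form a core. By Cauchy--Schwarz in $\theta$ we obtain $\Gamma^2\le2An^{-1}\|f\|_{-1}^2(t-s)\Gamma$, as required.
\end{proof}

\subsection{An Exact Taylor Formula}
Let $f$ depend on the sites of a finite interval $I$, and let $N_I=\sum_{x\in I}\eta_x$. The law of $(\eta_x)_{x\in I}$ given $N_I$ does not depend on $\lambda$. Hence
\begin{equation}\label{eq:poly}
E_{\overline\nu_\lambda}[f]=\frac{P_f(\lambda)}{Z_\lambda^{|I|}},\qquad P_f(\lambda)=\sum_{m=0}^{\kappa|I|}\gamma_m\,E[f\mid N_I=m]\,\lambda^m,
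\end{equation}
where $\gamma_m>0$ is the coefficient of $\lambda^m$ in $Z_\lambda^{|I|}$. Call $f$ \emph{null} if $\Phi_f\equiv0$ on $(0,\kappa)$. Two facts can be read off from \eqref{eq:poly}:
\begin{itemize}
\item $f$ is null if and only if $E[f\mid N_I]=0$;
\item every real polynomial of degree at most $\kappa|I|$ is $P_f$ for some function $f$ of $N_I$.
\end{itemize}
Put $\xi_x=c(\eta_x)-\Phi_c(\rho)$.

\begin{lemma}\label{lem:taylor}
Let $f$ be local with $\Phi_f(\rho)=\Phi_f'(\rho)=0$. There are a local function $w$ of the sites $x\le0$ and a null local function $f_0$ such that
\[
f=\tfrac12\Phi_f''(\rho)\,\be_1\be_2+w\,\xi_1\xi_2\xi_3+f_0 .
\]
\end{lemma}

\begin{proof}
Let $g=f-\frac12\Phi_f''(\rho)\be_1\be_2$, let $I$ be a finite interval containing the sites on which $g$ depends, and let $\lambda_0=\lambda(\rho)$. Since
\[
\Phi_g(\sigma)=\Phi_f(\sigma)-\tfrac12\Phi_f''(\rho)(\sigma-\rho)^2=O(|\sigma-\rho|^3),
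\]
the polynomial $P_g$ is divisible by $(\lambda-\lambda_0)^3$. By \eqref{eq:mobius},
\[
E_{\overline\nu_\lambda}[\xi_x]=\frac K{1+\lambda_0}\cdot\frac{\lambda-\lambda_0}{1+\lambda}.
\]
So $P_g(\lambda)/E_{\overline\nu_\lambda}[\xi_x]^3$ is again a polynomial of degree at most $\kappa|I|$. It equals $P_w$ for some function $w$ of $|I|$ consecutive sites, which we place in $\{x\le0\}$. By independence, $w\xi_1\xi_2\xi_3$ has the same mean as $g$ under every $\overline\nu_\lambda$. Their difference is therefore null.
\end{proof}

\subsection{The Second-Order Principle}
We first estimate null functions.

\begin{lemma}\label{lem:null}
Let $f$ be null and depend on the sites of a finite interval $I$. There is $C=C(f)$ with the following property. If $g$ and $H_x$, $x\in\Z$, are local functions and $H_x$ does not depend on the sites in $x+I$, then
\[
\sum_x\big|E[H_x\,(\tau_xf)\,g]\big|\le C\Big(\sum_x\|H_x\|^2\Big)^{1/2}\Dir(g)^{1/2}.
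\]
In particular $\|f\|_{-1}\le C$.
\end{lemma}

\begin{proof}
Consider first the finite-dimensional space of functions $g$ of $(\eta_x)_{x\in I}$. Allowed jumps to the right lead from any configuration in $I$ to the one with the same number of particles packed to the right. So $\Dir_I(g)=0$ forces $g$ to be a function of $N_I$, and then $E[fg]=0$. In finite dimension, a linear form that vanishes on the kernel of a seminorm is bounded by a multiple of that seminorm. Thus $|E[fg]|\le C\,\Dir_I(g)^{1/2}$.

For general local $g$, apply this with the sites outside $x+I$ frozen. Cauchy--Schwarz then gives
\[
\big|E[H_x(\tau_xf)g]\big|\le C\|H_x\|\,\Dir_{x+I}(g)^{1/2}.
\]
Sum over $x$ and use $\sum_x\Dir_{x+I}\le|I|\,\Dir$. The last assertion is the case of constant $H_x=a_x$.
\end{proof}

Next we move the factors of a product. The rearrangement \eqref{eq:telescope} is the one used in the one-block estimate of \cite{JM}.

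\begin{lemma}\label{lem:move}
Let $w$ be a local function of the sites $x\le0$, let $b_x=b(\eta_x)$ have mean zero under $\nu_\rho$, and let $k\ge2$. There is $C=C(w,b,k)$ such that, for all $1\le y_1<\dots<y_k\le\ell$,
\[
\|w\,b_{y_1}\cdots b_{y_k}-w\,b_1\cdots b_k\|_{-1}\le C\sqrt\ell .
\]
\end{lemma}

\begin{proof}
Move the factors one at a time, beginning with the rightmost. The difference becomes the sum over $i=1,\dots,k$ of
\[
H\,(b_{y_i}-b_i),\qquad H=w\,b_1\cdots b_{i-1}\,b_{y_{i+1}}\cdots b_{y_k}.
\]
Fix $i$. The function $H$ does not depend on the sites in $[i,y_i]$. Since $k\ge2$, it contains at least one factor $b$. For $x<x'$, the rightmost factor of $\tau_{x'}H$ is centred and independent of all other factors of $\tau_xH\,\tau_{x'}H$. Hence distinct translates of $H$ are orthogonal.

Writing $b_{y_i}-b_i=\sum_{j=i}^{y_i-1}(b_{j+1}-b_j)$ and collecting the terms on each bond, we find
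\begin{equation}\label{eq:telescope}
\sum_xa_x\tau_x\big(H(b_{y_i}-b_i)\big)=\sum_zH_z\,(b_{z+1}-b_z),\qquad H_z=\sum_{j=i}^{y_i-1}a_{z-j}\,\tau_{z-j}H .
\end{equation}
The function $H_z$ does not depend on $\eta_z,\eta_{z+1}$, and orthogonality gives
\[
\sum_z\|H_z\|^2=(y_i-i)\|H\|^2|a|^2\le C\ell|a|^2.
\]
Now apply Lemma \ref{lem:null} to the null function $b_1-b_0$.
\end{proof}

For $\ell\in\mathbb N$, let
\[
Q_\ell=\Big(\frac1\ell\sum_{y=1}^\ell\be_y\Big)^2-\frac{\chi(\rho)}\ell .
\]
In time integrals we abbreviate $f[a(\theta)](\eta(\theta))$ to $f[a]$.

\begin{proposition}[Second-order Boltzmann--Gibbs principle]\label{prop:bg}
Let $f$ be local with $\Phi_f(\rho)=\Phi_f'(\rho)=0$, and let $a$ be as in Lemma \ref{lem:kv}. For all $\ell\in\mathbb N$,
\begin{equation}\label{eq:bg}
\mathbb E_n\bigg[\Big|\int_s^t\big(f-\tfrac12\Phi_f''(\rho)Q_\ell\big)[a]\,d\theta\Big|^2\bigg]\le CA\Big(\frac{(t-s)\ell}n+\frac{(t-s)^2n}{\ell^2}\Big).
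\end{equation}
Moreover,
\begin{equation}\label{eq:holder}
\mathbb E_n\bigg[\Big|\int_s^tf[a]\,d\theta\Big|^2\bigg]\le CA(t-s)^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:kv} and \ref{lem:taylor}, to prove \eqref{eq:bg} it suffices to split each of
\[
f_0,\qquad w\xi_1\xi_2\xi_3,\qquad \be_1\be_2-Q_\ell
\]
into a part with $\|\cdot\|_{-1}\le C\sqrt\ell$ and a part with $\|\cdot\|_0\le C/\ell$. For $f_0$ this is Lemma \ref{lem:null}.

For the cubic term, let
\[
R=w\prod_{i=0}^2\Big(\frac1\ell\sum_{y=i\ell+1}^{(i+1)\ell}\xi_y\Big).
\]
This is an average of products $w\xi_{y_1}\xi_{y_2}\xi_{y_3}$ with $1\le y_1<y_2<y_3\le3\ell$, so Lemma \ref{lem:move} gives $\|w\xi_1\xi_2\xi_3-R\|_{-1}\le C\sqrt\ell$. By independence, $E[R]=0$ and $\|R\|\le C\ell^{-3/2}$. Hence $\|R\|_0\le C/\ell$ by \eqref{eq:static}.

For the quadratic term, expand the square:
\[
\be_1\be_2-Q_\ell=\frac2{\ell^2}\sum_{1\le i<j\le\ell}(\be_1\be_2-\be_i\be_j)+\bigg\{\frac{\be_1\be_2}\ell-\frac1{\ell^2}\sum_{i=1}^\ell\big(\be_i^2-\chi(\rho)\big)\bigg\}.
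\]
The first part has $\|\cdot\|_{-1}\le C\sqrt\ell$ by Lemma \ref{lem:move} with $w=1$. The part in braces has $\|\cdot\|_0\le C/\ell$, by \eqref{eq:static} applied to each summand. This proves \eqref{eq:bg}.

The fourth moment of a sum of independent variables gives $\|Q_\ell\|\le C/\ell$, so $\|Q_\ell\|_0^2\le C/\ell$. By \eqref{eq:bg} and Lemma \ref{lem:kv}, the left side of \eqref{eq:holder} is thus at most
\[
CA\Big(\frac{(t-s)\ell}n+\frac{(t-s)^2n}\ell\Big).
\]
If $n\sqrt{t-s}\ge1$, take $\ell=\lceil n\sqrt{t-s}\,\rceil$. Otherwise the first bound of Lemma \ref{lem:kv}, applied to $f$ itself, gives $CA(t-s)^2n\le CA(t-s)^{3/2}$.
\end{proof}

\section{Derivation of the SBE: The Martingale Decomposition}\label{sec:mart}

To cover the time-reversed process as well, we allow an arbitrary deterministic shift $\zeta_n\in\R$ of the frame. For $\varphi\in\mathcal S(\R)$ we write from now on
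\[
y_x(t)=\frac{x-\zeta_n-v_nt}n,\qquad\varphi_x(t)=\varphi(y_x(t)),\qquad\X^n_t(\varphi)=\frac1{\sqrt n}\sum_x\be_x(t)\varphi_x(t).
\]
The sequences $\nabla^n\varphi$ and $\Delta^n\varphi$ are $C^1$ in time with values in $\ell^1(\Z)$. Since $\nabla^n\varphi_x=n\int_{y_x}^{y_{x+1}}\varphi'$, Cauchy--Schwarz gives
\begin{equation}\label{eq:weights}
|\nabla^n\varphi|^2\le n\|\varphi'\|_{L^2}^2,\qquad\text{and similarly}\qquad|\Delta^n\varphi|^2\le C_\varphi n.
\end{equation}

Let $J=\frac12(r(\eta_0,\eta_1)+r(\eta_1,\eta_0))$, so that $\Phi_J=\Phi_r$. Then
\[
L_n\eta_x=n^2(j_{x-1}-j_x),\qquad j_x=h(\eta_x)-h(\eta_{x+1})+\alpha n^{-1/2}\tau_xJ.
\]
The local functions
\[
U=h(\eta_0)-\Phi_h(\rho)-D(\rho)\be_0,\qquad V=J-\Phi_r(\rho)-\Phi_r'(\rho)\be_0
\]
satisfy the hypothesis of Proposition \ref{prop:bg}, and $\frac\alpha2\Phi_V''(\rho)=\Lambda(\rho)$. We sum by parts, use $\sum_x\nabla^n\varphi_x=\sum_x\Delta^n\varphi_x=0$, and insert the value of $v_n$. This yields
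\[
(\partial_t+L_n)\X^n_t(\varphi)=D(\rho)\X^n_t(\varphi'')+\alpha V[\nabla^n\varphi]+\Big\{n^{-1/2}U[\Delta^n\varphi]+\sum_xe_x\be_x\Big\},
\]
where
\[
e_x=D(\rho)n^{-1/2}\big(\Delta^n\varphi_x-\varphi''(y_x)\big)+\alpha\Phi_r'(\rho)\big(\nabla^n\varphi_x-\varphi'(y_x)\big).
\]
Taylor's theorem and the decay of $\varphi$ give $|e|^2\le C_\varphi/n$.

Let $\mathcal S^n_t$, $\mathcal B^n_t$ and $\mathcal R^n_t$ be the integrals over $[0,t]$ of the three terms on the right, in that order. Dynkin's formula applies to $\X^n_t(\varphi)$ by truncating the sum, since the occupation variables are bounded and $\varphi$ decays rapidly. It gives
\begin{equation}\label{eq:decomp}
\X^n_t(\varphi)=\X^n_0(\varphi)+\mathcal S^n_t+\mathcal B^n_t+\mathcal R^n_t+\mathcal M^n_t,
\end{equation}
where $\mathcal M^n$ is a martingale with predictable quadratic variation
\begin{equation}\label{eq:qv}
\langle\mathcal M^n\rangle_t=\int_0^t\frac1n\sum_x\big\{p_nr(\eta_x,\eta_{x+1})+q_nr(\eta_{x+1},\eta_x)\big\}(\nabla^n\varphi_x)^2\,d\theta .
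\end{equation}

\section{Tightness}\label{sec:tight}

By Mitoma's criterion \cite[Theorem 4.1 and Section 5]{Mi}, the sequence $\X^n$ is tight and relatively compact in law if $\X^n(\varphi)$ is tight in $D([0,T],\R)$ for every $\varphi$. We show that each term of \eqref{eq:decomp} is tight with continuous limit points. This proves tightness of $\X^n$, and also that its limit points have continuous paths.

For fixed $t$, the variable $\X^n_t(\varphi)$ is a sum of independent centred variables bounded by $C_\varphi n^{-1/2}$. By the central limit theorem,
\begin{equation}\label{eq:clt}
\X^n_t(\varphi)\Longrightarrow N\big(0,\chi(\rho)\|\varphi\|_{L^2}^2\big).
\end{equation}
In particular the initial term is tight.

\subsection{Martingale Part}
We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Suppose that square-integrable martingales start at $0$, have jumps bounded by constants tending to zero, and have continuous predictable quadratic variations converging in probability to $\sigma^2t$ for each $t$. Then they converge in law to a Brownian motion of variance $\sigma^2t$.

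The jumps of $\mathcal M^n$ are at most $n^{-3/2}\|\varphi'\|_\infty$. The mean of \eqref{eq:qv} tends to $t\,\Phi_r(\rho)\|\varphi'\|_{L^2}^2$, and its variance is at most $C_\varphi/n$ by \eqref{eq:static}. In view of \eqref{eq:einstein}, $\mathcal M^n$ converges to a Brownian motion of variance $2\chi(\rho)D(\rho)\|\varphi'\|_{L^2}^2\,t$.

\subsection{Drift Parts}
Apply \eqref{eq:holder} and \eqref{eq:weights} to the terms containing $U$ and $V$, and the first bound of Lemma \ref{lem:kv} to the terms linear in $\be$. For $0\le s<t\le T$ this gives
\begin{equation}\label{eq:increments}
\mathbb E_n\big[|\mathcal S^n_t-\mathcal S^n_s|^2+|\mathcal B^n_t-\mathcal B^n_s|^2+n|\mathcal R^n_t-\mathcal R^n_s|^2\big]\le C_\varphi(t-s)^{3/2}.
\end{equation}
The three processes are continuous and start at $0$, and the exponent $3/2$ exceeds $1$. By Kolmogorov's criterion they are tight in $C([0,T],\R)$. Moreover $\mathcal R^n$ tends to zero.

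\section{Identification of Limit Points}\label{sec:limit}

Pass to a subsequence along which $\X^n$ converges in law to some $\X$. By \eqref{eq:clt}, each $\X_t$ is a white noise of variance $\chi(\rho)$. Define $\A^\varepsilon_{s,t}$ with $u=\X$. We verify Definition \ref{def:energy} with $\Lambda=-\Lambda(\rho)$.

\begin{lemma}\label{lem:square}
For $\ell=\lceil\varepsilon n\rceil$, the variable $\int_s^tQ_\ell[\nabla^n\varphi]\,d\theta$ converges in law to $\A^\varepsilon_{s,t}(\varphi)$. The convergence holds jointly for finitely many $\varepsilon$, and jointly with any variables that converge in law together with $\X^n$.
\end{lemma}

\begin{proof}
For a kernel $\iota$ put $\Psi_\iota(u)=\int_\R u(\iota(\cdot-y))^2\varphi'(y)\,dy$. If $y_x<y\le y_{x+1}$, then
\[
\X^n_\theta\big(\iota_{\ell/n}(\cdot-y)\big)=\frac{\sqrt n}\ell\sum_{j=1}^\ell\be_{x+j}(\theta).
\]
Since $\sum_x\nabla^n\varphi_x=0$, it follows that $Q_\ell[\nabla^n\varphi]=\Psi_{\iota_{\ell/n}}(\X^n_\theta)$ exactly.

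Let $\iota\in C_c^\infty(\R)$. The functions $(1+|y|)|\varphi'(y)|^{1/2}\iota(\cdot-y)$, $y\in\R$, form a bounded subset of $\mathcal S(\R)$. Hence $\Psi_\iota$ is continuous on $\mathcal S'(\R)$, and $u\mapsto\int_s^t\Psi_\iota(u_\theta)\,d\theta$ is continuous on the path space. Factoring the difference of squares and using Cauchy--Schwarz, we get
\[
\mathbb E\big|\Psi_\iota(\X_\theta)-\Psi_{\iota_\varepsilon}(\X_\theta)\big|\le\chi(\rho)\|\varphi'\|_{L^1}\|\iota-\iota_\varepsilon\|_{L^2}\|\iota+\iota_\varepsilon\|_{L^2}.
\]
The same quantity bounds $\limsup_n\sup_\theta\mathbb E_n|\Psi_\iota(\X^n_\theta)-\Psi_{\iota_{\ell/n}}(\X^n_\theta)|$. Indeed, the variances that occur there are Riemann sums, which converge to $\chi(\rho)\|\iota\pm\iota_\varepsilon\|_{L^2}^2$ uniformly in $y$ and $\theta$. The lemma follows from the continuous mapping theorem for fixed $\iota$, on letting $\iota\to\iota_\varepsilon$ in $L^2(\R)$.
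\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sbe}]
\emph{Item (1).} Apply \eqref{eq:bg} to $f=\be_1\be_2$ and $a=\nabla^n\varphi$, once with $\ell=\lceil\varepsilon n\rceil$ and once with $\ell=\lceil\delta n\rceil$. By \eqref{eq:weights} we may take $A=\|\varphi'\|_{L^2}^2$. The triangle inequality gives
\[
\limsup_{n\to\infty}\mathbb E_n\bigg[\Big|\int_s^t\big(Q_{\lceil\varepsilon n\rceil}-Q_{\lceil\delta n\rceil}\big)[\nabla^n\varphi]\,d\theta\Big|^2\bigg]\le C\varepsilon(t-s)\|\varphi'\|_{L^2}^2 .
\]
Lemma \ref{lem:square} and Fatou's lemma yield \eqref{eq:EC}. This argument also covers the case $\Lambda(\rho)=0$.

\emph{Item (2).} Fix $\varphi$. Along a further subsequence, $(\X^n,\mathcal B^n,\mathcal M^n)$ converges in law to some $(\X,\mathcal B,\mathcal M)$. Applying \eqref{eq:bg} to $f=\alpha V$ and passing to the limit as above, we obtain
\[
\mathbb E\big[|\mathcal B_t-\Lambda(\rho)\A^\varepsilon_{0,t}(\varphi)|^2\big]\le C_\varphi\,\varepsilon .
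\]
So $\mathcal B_t=\Lambda(\rho)\A_t(\varphi)$, and \eqref{eq:decomp} becomes in the limit
\[
\mathcal M_t=\X_t(\varphi)-\X_0(\varphi)-D(\rho)\int_0^t\X_s(\varphi'')\,ds-\Lambda(\rho)\A_t(\varphi).
\]
In particular $\mathcal M$ is adapted to the completed filtration of $\X$.

Let $s<t$, and let $G(u)$ be a bounded continuous function of finitely many values $u_\theta(\psi)$ with $\theta\le s$. Then $\mathbb E_n[(\mathcal M^n_t-\mathcal M^n_s)G(\X^n)]=0$. This identity passes to the limit, because $\mathcal M^n$ is bounded in $L^2$ by \eqref{eq:qv}. Thus $\mathcal M$ is a martingale in the filtration of $\X$. By Section \ref{sec:tight} it has the law of a Brownian motion with quadratic variation $2\chi(\rho)D(\rho)\|\varphi'\|_{L^2}^2\,t$.

\emph{Item (3).} By Section \ref{sec:gradient}, the right-continuous version of $\eta(T-t)$ is the stationary PEP with $\alpha$ replaced by $-\alpha$. Hence the right-continuous version of $\X^n_{T-t}$ is the fluctuation field of that process, with speed $-v_n$ and shift $\zeta_n+v_nT$. It converges in law to $\hat\X_t=\X_{T-t}$. The process that item (1) associates with $\hat\X$ is $\A_T-\A_{T-t}=-\hat\A_t$. Item (2), applied with $-\alpha$, therefore says that
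\[
\hat\X_t(\varphi)-\hat\X_0(\varphi)-D(\rho)\int_0^t\hat\X_s(\varphi'')\,ds-\Lambda(\rho)\hat\A_t(\varphi)
\]
is a martingale with the required quadratic variation.

Every limit point of $\X^n$ is thus a stationary energy solution. By uniqueness in law, the whole sequence converges.
\end{proof}

\end{document}
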